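\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}
\usepackage[margin=3.2cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{Theorem}{Theorem}[subsection]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem*{Main}{Main theorem}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\As}{\mathsf{As}}
\newcommand{\DAs}{\mathsf{DAs}}
\newcommand{\Com}{\mathsf{Com}}
\newcommand{\Lie}{\mathsf{Lie}}
\newcommand{\Zin}{\mathsf{Zin}}
\newcommand{\Leib}{\mathsf{Leib}}
\newcommand{\Dias}{\mathsf{Dias}}
\newcommand{\Trias}{\mathsf{Trias}}
\newcommand{\Dendr}{\mathsf{Dendr}}
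\newcommand{\TDendr}{\mathsf{TDendr}}
\newcommand{\Perm}{\mathsf{Perm}}
\newcommand{\CT}{\mathsf{ComTrias}}
\newcommand{\Di}{\mathsf{Di}}
\newcommand{\Tri}{\mathsf{Tri}}
\newcommand{\Pre}{\mathsf{Pre}}
\newcommand{\Post}{\mathsf{Post}}

\title[Polysplitting of operads]{Polysplitting of operads: \\
Koszulity, dimensions, and free algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Tree; Operad; Koszul duality; Polydendriform operad;
Family algebra; Poincar\'e-Birkhoff-Witt property.}

\begin{document}

\begin{abstract}
Giraudo's polydendriform operad splits an associative product into
$2\gamma$ operations indexed by a chain with $\gamma$ elements. It is
Koszul, and its Hilbert series and free algebras are explicit. We replace
the associative operad by any binary Koszul operad $\Pc$ and the chain by
any finite commutative semigroup $S$. We prove that these results hold for
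all $S$ if and only if the multiplicative enveloping algebras of
$\Pc$-algebras have the Poincar\'e-Birkhoff-Witt property. One semigroup
with two elements suffices as a test. The same holds for the tridendriform
splitting. We also prove that both classical splittings preserve this
property, so that all iterated splittings of the Lie and commutative
operads are Koszul. Finally, we complete Giraudo's generalized operadic
butterfly and show that its eight operads are Koszul.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}
In a dendriform algebra~\cite{Lod01}, an associative product is the sum of
two operations, and associativity breaks into three identities.
Giraudo~\cite{GirII} refined this notion by a parameter $\gamma$. His
operad $\Dendr_\gamma$ is the Koszul dual of an operad of words
$\Dias_\gamma$~\cite{GirI}. Its algebras have operations $\prec_s$,
$\succ_s$, $s \in [\gamma]$, such that
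\begin{align*}
 (x \prec_s y) \prec_t z &= x \prec_{st} (y \prec_t z + y \succ_s z), \\
 (x \succ_s y) \prec_t z &= x \succ_s (y \prec_t z), \\
 (x \prec_t y + x \succ_s y) \succ_{st} z &= x \succ_s (y \succ_t z),
\end{align*}
where $st = \min(s,t)$. The main results of~\cite{GirII} are this
presentation of a Koszul operad, its Hilbert series, and the construction
of its free algebra on binary trees with labeled edges. That paper also
treats a tridendriform version $\TDendr_\gamma$. It ends by defining
operads $\Com_\gamma$, $\Lie_\gamma$, $\Zin_\gamma$, $\Leib_\gamma$, and
leaves open their study and the construction of the arrows of a
generalized operadic butterfly.

Two lines of work bear on these results. In the first, the chain
$[\gamma]$ is replaced by a semigroup, which gives \emph{family algebras}
\cite{Agu20,FMZ20}. Their free objects have been built one type at a time:
see~\cite{ZGM19} for the dendriform and tridendriform types
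and~\cite{MZ20} for the pre-Lie type. Foissy~\cite{Foi20,Foi21} and Foissy
and Peng~\cite{FP21} treat wider parametrizations of these types and
compute their Koszul duals. For dendriform families, the sufficient
condition for Koszulity in~\cite{Foi20} amounts to the semigroup being a
group.

In the second, there is no parameter, but the associative operad is
replaced by any operad $\Pc$. This gives the splittings $\Pre\,\Pc$ and
$\Post\,\Pc$ \cite{Val08,BBGN13,GK14}. Vallette~\cite{Val08} showed that
$\Pre\,\Pc$ need not be Koszul when $\Pc$ is. The positive results that we
know concern particular operads: the iterated splittings of the
associative operad~\cite{Vat04,Val08}, the pre-Poisson
operad~\cite{DT18}, and Gr\"obner-Shirshov bases for $\Pre^k\,\Lie$ when
$k \leq 2$~\cite{ZGZ26}.

Our aim is to let the operad and the semigroup vary together, and to find
the exact range of Giraudo's results. To a binary quadratic operad $\Pc$
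with Koszul dual $\Qc$ and a finite commutative semigroup $S$, we attach
operads $\Di_S\,\Qc$ and $\Tri_S\,\Qc$ given by an explicit composition,
and operads $\Pre_S\,\Pc$ and $\Post_S\,\Pc$ given by an explicit
presentation. For $\Pc = \As$ and $S = [\gamma]$, they are $\Dias_\gamma$,
$\Trias_\gamma$, $\Dendr_\gamma$, and $\TDendr_\gamma$. The answer involves
the Poincar\'e-Birkhoff-Witt (PBW) property of the multiplicative
enveloping algebras $U_\Pc(-)$, studied by Khoroshkin~\cite{Kho18}.

\begin{Main}
Let $\Pc$ be a binary quadratic Koszul operad and $\Qc := \Pc^!$. The
following are equivalent.
\begin{enumerate}
\item[(a)] The operad $\Pc$ has the PBW property.
\item[(b)] For every finite commutative semigroup $S$, the operads
$\Di_S\,\Qc$ and $\Tri_S\,\Qc$ are Koszul, with Koszul duals
$\Pre_S\,\Pc$ and $\Post_S\,\Pc$.
\item[(c)] For every such $S$, the Hilbert series $a(t)$ of $\Pre_S\,\Pc$
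satisfies $a\,\Hc'_\Qc(-|S|\,a) = t$.
\item[(d)] The conclusion of \textup{(b)} or of \textup{(c)} holds for all
finite semilattices.
\item[(e)] The conclusion of \textup{(b)} or of \textup{(c)} holds for the
semigroup with two elements and constant product.
\end{enumerate}
In this case, $\Pre_S\,\Pc$ and $\Post_S\,\Pc$ have explicit bases indexed
by decorated rooted trees, and the free $\Pre_S\,\Pc$-algebra $A$ on a
space $V$ is the free $U_\Pc(A \otimes \K S)$-module on $V$.
\end{Main}

The proof cuts each tree of a bar complex into paths, one for each leaf.
Cutting along the path to a single leaf is the idea behind Khoroshkin's
criterion. Table~\ref{tab:dim} lists some special cases.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{c|c|c}
Operad & Case $S = [\gamma]$ in \cite{GirII} & Dimension in arity $n$ \\
\hline\hline
$\Pre_S\,\As$ & $\Dendr_\gamma$ &
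  $\gamma^{n-1}\, n!\, \frac{1}{n+1}\binom{2n}{n}$ \\ \hline
$\Pre_S\,\Com$ & $\Zin_\gamma$ & $\gamma^{n-1}\, n!$ \\ \hline
$\Pre_S\,\Lie$ & --- & $(\gamma n)^{n-1}$ \\ \hline
$\Post_S\,\Com$ & --- &
  $\sum_{k=1}^n \gamma^{k-1}\, k!\, \genfrac{\{}{\}}{0pt}{}{n}{k}$ \\ \hline
$\Post_S\,\Lie$ & --- & $\prod_{k=1}^{n-1} (\gamma n + k)$ \\ \hline
$\Di_S\,\Lie$ & $\Leib_\gamma$ & $\gamma^{n-1}\, n!$
\end{tabular}
\medskip
\caption{Some operads that are Koszul for every commutative semigroup $S$
with $\gamma$ elements. The first three dimensions agree with the known
free family algebras \cite{ZGM19,Foi20,MZ20}.}
\label{tab:dim}
\end{table}

Here is the plan. Section~\ref{sec:prelim} collects what we need on bar
complexes. The main theorem is proved in Section~\ref{sec:main}
(Theorems~\ref{thm:koszul}, \ref{thm:hilbert}, \ref{thm:basis},
and~\ref{thm:free}). In Section~\ref{sec:iter} we show that $\Pre$ and
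$\Post$ preserve the class of Koszul operads with the PBW property
(Theorem~\ref{thm:iter}). In particular, $\Pre^k\,\Lie$ is Koszul for
every $k$.

Section~\ref{sec:chains} returns to the chains $[\gamma]$. One could hope
that these alone detect the PBW property, or at least that Koszulity does
not depend on $\gamma$. We disprove both statements by settling the case
of monomial operads (Theorem~\ref{thm:monomial}). We do not obtain a
classification of all operads for one fixed chain. We end by completing
the generalized butterfly (Theorem~\ref{thm:butterfly}).

\medskip
\noindent{\it Notations and general conventions.}
The field $\K$ has characteristic zero. Operads are symmetric, ungraded,
and indexed by finite sets. Their components are finite-dimensional, with
$\Oc(0) = 0$ and $\Oc(1) = \K$. We set
$\Hc_\Oc(t) := \sum_n \dim \Oc(n)\, t^n/n!$. A nonsymmetric operad is
identified with its symmetrization, so that $\Hc_\Oc$ is then its ordinary
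Hilbert series. Unless otherwise stated, $S$ is a nonempty finite
commutative semigroup and $\gamma := |S|$. The set
$[\gamma] := \{1,\dots,\gamma\}$ is a semigroup for $\min$.

\section{Preliminaries: bar complexes and derivatives of operads}
\label{sec:prelim}

\subsection{Koszul duality}
A \emph{tree on $I$} is a rooted tree with leaf set $I$ whose vertices have
at least two inputs. The leaves and the output of the root count as edges.
An edge is \emph{internal} if it joins two vertices. The \emph{bar complex}
$\B\Oc(I)$ is spanned by the trees on $I$ in which each vertex $v$ is
decorated by an element of $\Oc(\mathrm{in}(v))$. Each vertex has degree
$1$, and the differential is the signed sum of the contractions of internal
edges. The top degree is $|I|-1$.

For any operad $\Oc$, let $\Oc^!$ be the quadratic operad generated by
$\Oc(2)^* \otimes \mathrm{sgn}$ whose relations are the image of the
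transpose of the composition map from binary trees to $\Oc(3)$, with the
usual sign twist. If $\Oc$ is binary and quadratic, this is its Koszul
dual. We use three standard facts \cite{GK94,Fre04,LV12}.
\begin{enumerate}
\item[(F1)] The operad $\Oc$ is binary, quadratic, and Koszul if and only
if each $\B\Oc(I)$ has homology only in top degree. We then simply call
$\Oc$ \emph{Koszul}. In this case $\Oc^!$ is Koszul too.
\item[(F2)] For any $\Oc$, the space $\Oc^!(I)$ is dual to the top homology
of $\B\Oc(I)$. Up to sign, its monomials correspond to the linear forms
given by decorated binary trees.
\item[(F3)] For any $\Oc$, set
$\chi_n := \sum_r (-1)^{n-1-r} \dim \B_r\Oc(n)$. Then
$e(t) := \sum_n \chi_n t^n/n!$ is the unique series without constant term
such that $-\Hc_\Oc(-e(t)) = t$.
\end{enumerate}

\subsection{Derivatives and enveloping algebras}
A \emph{twisted algebra} $\Lambda$ is a species with
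$\Lambda(\emptyset) = \K$ and natural unital associative products
$\Lambda(J) \otimes \Lambda(J') \to \Lambda(J \sqcup J')$. Its bar complex
$\B\Lambda(J)$ has in degree $r$ the sum of the spaces
$\Lambda(J_1) \otimes \dots \otimes \Lambda(J_r)$ over the ordered
partitions of $J$ into $r$ nonempty blocks. The differential merges
consecutive blocks. We call $\Lambda$ \emph{Koszul} if each $\B\Lambda(J)$
has homology only in degree $|J|$.

The \emph{derivative} of an operad $\Qc$ is the twisted algebra
$\partial\Qc(J) := \Qc(J \sqcup \{*\})$, whose product is composition at
$*$. A tree on $J \sqcup \{*\}$ is a \emph{comb} if all its vertices lie on
the path from the root to $*$. Thus $\B\partial\Qc(J)$ is the subcomplex of
$\B\Qc(J \sqcup \{*\})$ spanned by the combs. The twisted algebras
$\partial\Com$, $\partial\Lie$, and $\partial\As$ are Koszul. Indeed, they
are the multilinear parts of the Koszul algebras $\mathrm{Sym}(V)$, $T(V)$,
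and $T(V) \otimes T(V)^{\mathrm{op}}$.

Let $\Qc$ be Koszul and $\Pc := \Qc^!$. Let $\Gc(J)$ be the quotient of
$\Pc(J \sqcup \{*\})$ by the span of the monomials that are not combs. By
(F2), $\Gc(J)$ is dual to the top homology of $\B\partial\Qc(J)$. When
$\partial\Qc$ is Koszul, Euler characteristics give
\begin{equation}\label{eq:g}
 g(x) := \sum_{k \geq 0} \dim \Gc(k)\, \frac{x^k}{k!}
 = \frac{1}{\Hc'_\Qc(-x)}.
\end{equation}

The \emph{enveloping algebra} $U_\Pc(B)$ of a $\Pc$-algebra $B$ is the
associative algebra whose left modules are the $B$-modules. It is spanned
by the expressions $f(*,b_1,\dots,b_k)$ with $f \in \partial\Pc(k)$ and
$b_i \in B$, and it is filtered by $k$. A monomial that is not a comb
contains a product of two elements of $B$. Hence
$\mathrm{gr}\,U_\Pc(B)$ is a quotient of
$\Gc(B) := \bigoplus_k \Gc(k) \otimes_{\mathfrak S_k} B^{\otimes k}$, which
is the enveloping algebra of $B$ endowed with zero products. The operad
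$\Pc$ has the \emph{PBW property} if $\mathrm{gr}\,U_\Pc(B) \simeq \Gc(B)$
naturally in $B$.

\begin{Theorem}[{Khoroshkin \cite[Theorem 4.1]{Kho18}}]\label{thm:kho}
A Koszul operad $\Pc$ has the PBW property if and only if
$\partial(\Pc^!)$ is a Koszul twisted algebra.
\end{Theorem}

\section{Polysplitting of an operad}\label{sec:main}

\subsection{Construction}

\subsubsection{Operads of marked functions}
For functions $\varphi : S^I \to \K$ and $\psi : S^J \to \K$, and
$i \in I$, define a function on $S^{(I \setminus \{i\}) \sqcup J}$ by
\begin{equation}\label{eq:comp}
 (\varphi \circ_i \psi)(w) :=
 \varphi\Big(w|_{I \setminus \{i\}},\ \prod_{j \in J} w_j\Big)\,\psi(w|_J).
\end{equation}
These compositions are associative and equivariant because $S$ is
associative and commutative. For nonempty subsets $Z \subseteq I$ and
$Z' \subseteq J$, set $Z \circ_i Z' := (Z \setminus \{i\}) \cup Z'$ if
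$i \in Z$, and $Z \circ_i Z' := Z$ otherwise. These compositions are
associative as well.

Let $\CT_S(I)$ be the direct sum, over the nonempty $Z \subseteq I$, of the
spaces of functions $\varphi$ on $S^I$ that do not depend on the
coordinates in $Z$. We write its elements as $(Z,\varphi)$ and call the
inputs in $Z$ \emph{marked}. The rule
\begin{equation}
 (Z,\varphi) \circ_i (Z',\psi) := (Z \circ_i Z',\ \varphi \circ_i \psi)
\end{equation}
makes $\CT_S$ an operad. When $i$ is marked, $\varphi \circ_i \psi$ is just
$\varphi \otimes \psi$. The elements with $|Z| = 1$ span a suboperad
$\Perm_S$. For any operad $\Qc$, we define the aritywise tensor products
\begin{equation}
 \Di_S\,\Qc := \Perm_S \otimes \Qc, \qquad
 \Tri_S\,\Qc := \CT_S \otimes \Qc.
\end{equation}
We write the index $\gamma$ for $S = [\gamma]$, and omit it when
$\gamma = 1$.

Recall from~\cite{GirI} that $\Dias_\gamma$ (resp.\ $\Trias_\gamma$) is
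spanned by the words on $\{0,\dots,\gamma\}$ with exactly one (resp.\ at
least one) letter $0$. The word $u \circ_i v$ is obtained by replacing
$u_i$ by the letters $\max(u_i,v_j)$.

\begin{Lemma}\label{lem:words}
The operad $\Perm_\gamma$ (resp.\ $\CT_\gamma$) has a basis made of the
words $u : I \to \{0,\dots,\gamma\}$ with exactly one (resp.\ at least one)
letter $0$, composed by the above rule. In particular,
$\Di_\gamma\,\As = \Dias_\gamma$ and $\Tri_\gamma\,\As = \Trias_\gamma$.
\end{Lemma}
\begin{proof}
Send $u$ to $(u^{-1}(0),\varphi_u)$, where $\varphi_u(w) = 1$ if
$u_i \leq w_i$ for all $i$, and $\varphi_u(w) = 0$ otherwise. These
elements form a basis by triangularity. The conditions
$u_i \leq \min_j w_j$ and $v_j \leq w_j$ for all $j$ hold together exactly
when $\max(u_i,v_j) \leq w_j$ for all $j$. Hence
$\varphi_u \circ_i \varphi_v = \varphi_{u \circ_i v}$.
\end{proof}

\subsubsection{Definition and presentation}
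Let $\Pc$ be a binary quadratic operad with space of relations $R$, and let
$\Qc := \Pc^!$. We set
\begin{equation}
 \Pre_S\,\Pc := (\Di_S\,\Qc)^!, \qquad \Post_S\,\Pc := (\Tri_S\,\Qc)^!.
\end{equation}
A map $w : I \to S \sqcup \{\bullet\}$ taking the value $\bullet$ defines a
linear form on $\CT_S(I)$. It sends $(Z,\varphi)$ to $\varphi(w)$ if
$Z = w^{-1}(\bullet)$, and to $0$ otherwise. These forms are a basis of
$\CT_S(I)^*$, and those with exactly one $\bullet$ give a basis of
$\Perm_S(I)^*$. The generators of the two operads are therefore the
operations $\mu_{p,q}$, linear in $\mu \in \Pc(2)$, where $(p,q)$ contains
exactly one (resp.\ at least one) $\bullet$. They satisfy
$\mu_{p,q}(x,y) = (\mu^{\mathrm{op}})_{q,p}(y,x)$. We also write
$\prec^\mu_s := \mu_{\bullet,s}$ and $\succ^\mu_s := \mu_{s,\bullet}$.

\begin{Proposition}\label{prop:pres}
The relations of $\Pre_S\,\Pc$ (resp.\ $\Post_S\,\Pc$) are spanned by the
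elements $r^w$, where $r \in R$ and $w$ assigns to the three variables
values in $S \sqcup \{\bullet\}$ with exactly one (resp.\ at least one)
$\bullet$. The element $r^w$ is obtained from $r$ by replacing each
monomial $\mu(\nu(x,y),z)$ by
\begin{equation}\label{eq:subst}
 \begin{cases}
 \mu_{\bullet,w_z}\big(\nu_{w_x,w_y}(x,y),\,z\big)
   & \text{if } \bullet \in \{w_x,w_y\}, \\[2pt]
 \mu_{w_xw_y,\bullet}\big((\nu_{\bullet,w_y} + \nu_{w_x,\bullet}
   + \epsilon\,\nu_{\bullet,\bullet})(x,y),\,z\big) & \text{otherwise},
 \end{cases}
\end{equation}
with $\epsilon = 0$ (resp.\ $\epsilon = 1$).
\end{Proposition}
\begin{proof}
The transpose of the composition of $\Qc$ identifies $\Qc(3)^*$ with $R$,
and the sign twist concerns only this factor. It remains to evaluate the
form $w$ on $(Z,\varphi) \circ_i (Z',\psi)$, where the outer inputs are
$i,z$ and the inner ones are $x,y$.

If $\bullet \in \{w_x,w_y\}$, a nonzero value requires $i \in Z$. The value
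is then the product of the values of $(\bullet,w_z)$ on $(Z,\varphi)$ and
of $(w_x,w_y)$ on $(Z',\psi)$. Otherwise, a nonzero value requires
$Z = \{z\}$, while $Z'$ is arbitrary, and by~\eqref{eq:comp} the value is
$\varphi(w_xw_y)\,\psi(w_x,w_y)$. These are the two lines
of~\eqref{eq:subst}.
\end{proof}

For $\Pc = \As$ we recover the three identities of the introduction. For
$|S| = 1$ we recover the splittings of~\cite{BBGN13,GK14}.

\subsection{Koszulity}

\subsubsection{Cutting trees into paths}
Let $\Oc$ be one of $\Di_S\,\Qc$, $\Tri_S\,\Qc$, and $\Qc$, and let $I$ be
totally ordered. An \emph{$\Oc$-arborescence} on $I$ is a rooted tree
$\tau$ with \emph{vertex} set $I$ and labeled edges. In the three cases,
the labels belong respectively to $S$, $S \sqcup \{\bullet\}$, and
$\{\bullet\}$. The label $\bullet$ is allowed only on an edge whose child is
greater than its parent. We denote by $c_\tau(i)$ the set of children of
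$i$, and by $d(\tau)$ the sum of the depths of the vertices.

\begin{Proposition}\label{prop:filt}
For any operad $\Qc$, the complex $\B\Oc(I)$ has a finite increasing
filtration by subcomplexes such that
\begin{equation}\label{eq:gr}
 \mathrm{gr}_p\,\B\Oc(I) \simeq \bigoplus_{d(\tau) = p}\
 \bigotimes_{i \in I} \B\partial\Qc(c_\tau(i)),
\end{equation}
where $\tau$ ranges over the $\Oc$-arborescences on $I$.
\end{Proposition}
\begin{proof}
We use the bases of $\Perm_S$ and $\CT_S$ dual to the forms $w$. Then
$\B\Oc(I)$ is spanned by $\Qc$-decorated trees in which each input of each
vertex has a label in $S \sqcup \{\bullet\}$. The marked edges are those
labeled by $\bullet$. Each vertex has exactly one marked input in the first
case and at least one in the second. For $\Oc = \Qc$, we mark all inputs.

The \emph{leader} of an edge is the least leaf that can be reached from it
by moving away from the root through marked inputs. A leaf is its own
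leader. At each vertex, exactly one input has the same leader as the
output. This input is marked, and we call it \emph{principal}. The edges
with leader $i$ form a path $P_i$ going from the leaf $i$ towards the root.
We say that a vertex lies on $P_i$ if its output has leader $i$.

Declare $j$ to be a child of $i$ when the last edge of $P_j$ is an input of
a vertex on $P_i$, and give to the pair $(j,i)$ the label of this edge. If
that label is $\bullet$, then $j > i$ by the definition of leaders. We thus
obtain an $\Oc$-arborescence $\tau$. The vertices on $P_i$ determine an
ordered partition of $c_\tau(i)$. Writing $*$ for their principal inputs,
their decorations form an element of $\B\partial\Qc(c_\tau(i))$.

Conversely, take $\tau$ and one such decorated comb for each $i$. Grafting
the combs along $\tau$ gives a labeled tree. By induction from the leaves
of $\tau$, the condition on $\bullet$ ensures that the path of the comb of
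$i$ has leader $i$. This identifies the graded spaces in~\eqref{eq:gr}.

Now contract an internal edge $e$. For every other edge, the set of leaves
reachable through marked inputs does not change, so neither does the
leader. There are two cases.

If $e$ is principal, it is marked, and all the other labels are kept.
Hence $\tau$ is unchanged, and two consecutive blocks of one comb are
multiplied in $\partial\Qc$. With their signs, these contractions give the
differential of the tensor product in~\eqref{eq:gr}.

If $e$ is not principal, it is the last edge of some $P_j$. It is the
output of a vertex $v$ on $P_j$ and an input of a vertex on $P_i$, where
$i$ is the parent of $j$. After the contraction, the leaders of the
nonprincipal inputs of $v$ are children of $i$ instead of $j$. There is at
least one of them, and no other parent changes. So $d(\tau)$ strictly
decreases in every resulting term.

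Filtering by $d(\tau)$ therefore gives the statement.
\end{proof}

\subsubsection{Test families}
We call $S$ \emph{$k$-degenerate} if it contains elements $a_j \ne b_j$,
$j \in [k]$, such that
\begin{equation}\label{eq:deg}
 a_j c = b_j c \qquad \text{for all } l \ne j \text{ and } c \in \{a_l,b_l\}.
\end{equation}
A \emph{test family} is a family of semigroups containing a $k$-degenerate
member for every $k$. Here are two examples.
\begin{itemize}
\item A single semigroup containing $a \ne b$ with $a^2 = ab = b^2$ is a
test family: take $a_j = a$ and $b_j = b$. This applies to the semigroup
with two elements and constant product.
\item The finite semilattices form a test family. In the semilattice with a
least element $0$ and $k$ pairwise incomparable elements $a_1,\dots,a_k$,
take $b_j = 0$.
\end{itemize}

\begin{Lemma}\label{lem:summand}
If $S$ is $k$-degenerate, then $\B\partial\Qc([k])$ is a direct summand of
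the complex $\B\Oc([k] \sqcup \{*\})$, for $\Oc = \Di_S\,\Qc$ and for
$\Oc = \Tri_S\,\Qc$.
\end{Lemma}
\begin{proof}
The set of leaves joined to the root by marked edges is preserved by the
differential. Let $C$ be the direct summand where this set is $\{*\}$. In
$C$, a vertex on the path to $*$ has no marked input off this path. So the
combs span a subcomplex $C_0 \simeq \B\partial\Qc([k]) \otimes \K^{S^k}$,
where the differential does not act on the second factor. For a function
$\varphi$ on $S^k$, set
\begin{equation*}
 \lambda(\varphi) := \sum_{w \in \prod_j \{a_j,b_j\}}
 (-1)^{|\{j \,:\, w_j = b_j\}|}\, \varphi(w).
\end{equation*}
Let $\rho : C \to \B\partial\Qc([k])$ be $\mathrm{id} \otimes \lambda$ on
$C_0$ and zero on the trees that are not combs.

Let us check that $\rho$ is a chain map. A contraction turns a tree that is
not a comb into a comb only if the tree has exactly one vertex $v$ off the
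path to $*$, and the output of $v$ is contracted. The inputs of $v$ then
form a set $L \subseteq [k]$ with $|L| \geq 2$. The resulting function has
the form
\begin{equation*}
 \varphi\Big(w|_{[k] \setminus L},\ \prod_{l \in L} w_l\Big)\,\psi(w|_L),
\end{equation*}
where $\psi$ does not depend on $w_j$ for a marked input $j$ of $v$.
By~\eqref{eq:deg}, once the other coordinates are fixed in their sets
$\{a_l,b_l\}$, this function takes the same value at $w_j = a_j$ and at
$w_j = b_j$. It is therefore killed by $\lambda$, as required.

Tensoring with the indicator function of $(a_1,\dots,a_k)$ is a chain map
into $C_0$, and it is a section of $\rho$.
\end{proof}

\begin{Theorem}\label{thm:koszul}
For any operad $\Qc$, the following are equivalent.
\begin{enumerate}
\item[(i)] The twisted algebra $\partial\Qc$ is Koszul.
\item[(ii)] The operads $\Qc$, $\Di_S\,\Qc$, and $\Tri_S\,\Qc$ are Koszul
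for every $S$.
\item[(iii)] For each member $S$ of some test family, one of $\Di_S\,\Qc$
and $\Tri_S\,\Qc$ is Koszul.
\item[(iv)] The operad $\Qc$ is Koszul and $\Qc^!$ has the PBW property.
\end{enumerate}
\end{Theorem}
\begin{proof}
Assume (i). Each summand of~\eqref{eq:gr} has homology only in degree
$\sum_i |c_\tau(i)| = |I|-1$. The same then holds for $\B\Oc(I)$, which
gives (ii) by (F1). Clearly (ii) implies (iii). Assume (iii) and fix $k$.
By Lemma~\ref{lem:summand}, $\B\partial\Qc([k])$ is a direct summand of a
complex with homology only in degree $k$. This gives (i). Finally, (i) and
(ii) imply (iv), and (iv) implies (i), by Theorem~\ref{thm:kho}.
\end{proof}

When $\Qc$ is nonsymmetric, the product in~\eqref{eq:comp} can be taken in
the planar order, and $S$ need not be commutative. The proof of
Proposition~\ref{prop:filt} is unchanged, since principal contractions do
not use the product of $S$. So the dendriform and tridendriform family
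operads are Koszul for every finite semigroup. The arXiv version
of~\cite{Foi20} states a necessary condition for the Koszulity of its
operads. For family operads, we see that no condition on the semigroup is
needed.

\subsection{Elements and dimensions}
In the rest of this section, $\Pc$ is a Koszul operad and $\Qc := \Pc^!$.

\begin{Theorem}\label{thm:hilbert}
Let $a(t)$ and $b(t)$ be the Hilbert series of $\Pre_S\,\Pc$ and
$\Post_S\,\Pc$. If $\Pc$ has the PBW property, then
\begin{equation}\label{eq:hilbert}
 a\,\Hc'_\Qc(-\gamma a) = t
 \qquad \text{and} \qquad
 \Hc_\Qc(-\gamma b) - \Hc_\Qc(-(\gamma+1)b) = t.
\end{equation}
Conversely, if one of these two equations holds for each member of a test
family, then $\Pc$ has the PBW property.
\end{Theorem}
\begin{proof}
We have $\dim \Perm_S(n) = n\gamma^{n-1}$ and
$\dim \CT_S(n) = (\gamma+1)^n - \gamma^n$. So the Hilbert series of
$\Di_S\,\Qc$ and $\Tri_S\,\Qc$ are $t\,\Hc'_\Qc(\gamma t)$ and
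$\Hc_\Qc((\gamma+1)t) - \Hc_\Qc(\gamma t)$. Let $\Oc$ be one of these
operads. By (F3), the corresponding equation in~\eqref{eq:hilbert} says
that $\dim \Oc^!(n) = \chi_n$ for all $n$. Under the PBW property, this
follows from Theorem~\ref{thm:koszul} and (F2).

Suppose now that the PBW property fails. By Theorem~\ref{thm:kho}, there is
a least $k$ such that $X := \B\partial\Qc([k])$ has homology outside degree
$k$. Let $I := \{*\} \sqcup [k]$, with $*$ as least element. Call an
arborescence on $I$ a \emph{star} if its root has $k$ children. By the
minimality of $k$, a summand of~\eqref{eq:gr} that does not come from a
star has homology only in degree $k$. A star contributes a copy of $X$.

Apply this first to $\B\Qc(I)$. The only star has root $*$, and it gives
the lowest step of the filtration. So $X$ is a subcomplex of $\B\Qc(I)$
whose quotient has homology only in degree $k$. Since $\Qc$ is Koszul, the
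long exact sequence gives $H_j(X) = 0$ for $j \leq k-2$. Hence
$H_{k-1}(X) \ne 0$.

Now let $S$ be a $k$-degenerate member of the test family, and let $\Oc$ be
$\Di_S\,\Qc$ or $\Tri_S\,\Qc$. By Proposition~\ref{prop:filt}, $\B\Oc(I)$
has homology only in degrees $k-1$ and $k$. By Lemma~\ref{lem:summand}, its
homology in degree $k-1$ is nonzero. Therefore
\begin{equation*}
 \dim \Oc^!(k+1) = \chi_{k+1} + \dim H_{k-1}(\B\Oc(I)) > \chi_{k+1},
\end{equation*}
and both equations in~\eqref{eq:hilbert} fail for $S$.
\end{proof}

Under the PBW property, the first equation reads $a = t\,g(\gamma a)$, with
$g$ as in~\eqref{eq:g}. Lagrange inversion gives
\begin{equation}
 \dim \Pre_S\,\Pc(n) = \gamma^{n-1}\,(n-1)!\ [x^{n-1}]\, g(x)^n .
\end{equation}
For $\Pc = \As$, $\Com$, $\Lie$, the series $g$ is $(1+x)^2$, $1+x$, $e^x$
respectively. The second equation becomes
\begin{equation*}
 b = t\,(1+\gamma b)(1+(\gamma+1)b), \qquad
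 e^t - 1 = \frac{b}{1+\gamma b}, \qquad
 e^{-\gamma b}(1 - e^{-b}) = t .
\end{equation*}
These formulas give Table~\ref{tab:dim}. For $\Pc = \As$, they give the
series of $\Dendr_\gamma$ and $\TDendr_\gamma$ found in~\cite{GirII}. In
the other direction, the Poisson, permutative, and Leibniz operads do not
have the PBW property~\cite{Kho18}. For them, both equations fail for some
finite semilattice.

We now describe bases. For each finite set $J$, choose a set
$\mathfrak B(J)$ of comb monomials whose classes form a basis of $\Gc(J)$.
Let $\tau$ be an arborescence on $I$, and choose
$\kappa_i \in \mathfrak B(c_\tau(i))$ for each $i \in I$. If
$\kappa_i = \mu^k(\cdots\mu^1(*,j_1)\cdots,j_k)$ and $p_l$ is the label of
the edge joining $j_l$ to $i$, we define recursively
\begin{equation}
 m_i := \mu^k_{\bullet,p_k}\big(\cdots
 \mu^1_{\bullet,p_1}(x_i,m_{j_1})\cdots,\,m_{j_k}\big).
\end{equation}
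Let $m(\tau,\kappa)$ be the monomial attached to the root of $\tau$.

\begin{Theorem}\label{thm:basis}
Let $\Pc$ have the PBW property. When $\tau$ ranges over the
$\Di_S\,\Qc$-arborescences (resp.\ $\Tri_S\,\Qc$-arborescences) on $I$ and
$\kappa$ over all choices, the monomials $m(\tau,\kappa)$ form a basis of
$\Pre_S\,\Pc(I)$ (resp.\ $\Post_S\,\Pc(I)$).
\end{Theorem}
\begin{proof}
Dualize the filtration of Proposition~\ref{prop:filt}. The cohomology of
the associated graded complex lies in top degree, and is
$\bigoplus_\tau \bigotimes_i \Gc(c_\tau(i))$. So the spectral sequence
degenerates, and this space is the associated graded space of $\Oc^!(I)$.
The monomial $m(\tau,\kappa)$ is a cochain supported on the summand of
$\tau$, where it equals $\pm\bigotimes_i \kappa_i$. The classes of these
monomials form a basis of the graded space, whence the statement.
\end{proof}

For $\Pc = \As$, the basis combs are $*$, ${*}\,j$, $j\,{*}$, and
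$(j\,{*})\,j'$. Each vertex then has at most one left child and one right
child, and the basis of $\Dendr_\gamma$ consists of the edge valued binary
trees of~\cite{GirII}.

\subsection{Free objects}
Let $A$ be a $\Pre_S\,\Pc$-algebra. As is usual for family
algebras~\cite{Agu20}, we endow $B := A \otimes \K S$ with the operations
\begin{equation}\label{eq:B}
 \mu(x \otimes s,\,y \otimes t) :=
 (x \prec^\mu_t y + x \succ^\mu_s y) \otimes st .
\end{equation}
By~\eqref{eq:subst}, a relation $r \in R$ evaluated on
$(x \otimes s, y \otimes t, z \otimes u)$ gives
\begin{equation*}
 \big(r^{(\bullet,t,u)} + r^{(s,\bullet,u)} + r^{(s,t,\bullet)}\big)(x,y,z)
 \otimes stu = 0 .
\end{equation*}
So $B$ is a $\Pc$-algebra. Moreover, the relations $r^w$ are exactly the
axioms for $A$ to be a $B$-module under
$\mu(x,\,y \otimes s) := x \prec^\mu_s y$. The next result extends the
description of free pre-Lie algebras by Chapoton and
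Livernet~\cite{CL01}, as well as that of free polydendriform algebras.

\begin{Theorem}\label{thm:free}
Let $\Pc$ have the PBW property, and let $A$ be the free
$\Pre_S\,\Pc$-algebra on $V$. Then the action map
$U_\Pc(A \otimes \K S) \otimes V \to A$ is an isomorphism.
\end{Theorem}
\begin{proof}
Every generating operation can be written $x \prec^\mu_s y$, possibly after
exchanging its arguments. By induction on the degree, every monomial of $A$
therefore lies in $U_\Pc(B) \cdot V$, and the map is onto.

Both sides are Schur functors in $V$, so it is enough to compare their
multilinear components. Since $\mathrm{gr}\,U_\Pc(B)$ is a quotient of
$\Gc(B)$, the exponential series of these dimensions for the left side is
bounded coefficientwise by $t\,g(\gamma a(t))$. By
Theorem~\ref{thm:hilbert}, this is $a(t)$, the series of the right side.
\end{proof}

This determines the products of $A$ recursively. To compute
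$x \prec^\mu_s y$, write $x$ in $U_\Pc(B) \otimes V$ and multiply by the
generator $\mu(*,y \otimes s)$. The products~\eqref{eq:B} that occur have
degree less than $\deg x + \deg y$. For $\Pc = \As$, the theorem reads
$A = (\K \oplus B) \otimes V \otimes (\K \oplus B)$, and the recursion is
the one of~\cite[Section~2.2]{GirII}.

\section{Iterated splittings}\label{sec:iter}

\subsection{Two twisted algebras}
Let $L$ be $\partial\Perm$ or $\partial\CT$. The space $L(J)$ has for basis
the singletons (resp.\ the nonempty subsets) $Z$ of $J \sqcup \{*\}$, and
the product is $Z \circ_* Z'$. For disjoint nonempty sets $J_1,\dots,J_r$,
let $K_L(J_1,\dots,J_r)$ be the subcomplex of $\B L$ given by the ordered
partitions obtained from $(J_1,\dots,J_r)$ by merging consecutive blocks.

\begin{Lemma}\label{lem:cube}
The complex $K_L(J_1,\dots,J_r)$ has homology only in degree $r$.
\end{Lemma}
\begin{proof}
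We use the common basis argument familiar from Koszul
algebras~\cite{PP05}. Write $L(J) = L_*(J) \oplus N(J)$, where $L_*(J)$ is
spanned by the sets containing $*$ and $N(J)$ by the others. Let $M(J)$ be
the kernel of the linear form $\varepsilon$ sending each set to $1$. In
$W := L(J_1) \otimes \dots \otimes L(J_r)$, let $R_i$ be the subspace where
the factors $i$ and $i+1$ are replaced by $N(J_i) \otimes M(J_{i+1})$.

We claim that the product $W \to L(J_1 \sqcup \dots \sqcup J_r)$ induces an
isomorphism on $W/\sum_i R_i$. It kills each $R_i$, because $Z \circ_* Z' = Z$
when $* \notin Z$. Fix a singleton $z_i \subseteq J_i$ for each $i$. A
factor $l \in L(J_i)$ that follows a factor in $N(J_{i-1})$ is congruent to
$\varepsilon(l)z_i$, which lies in $N(J_i)$. So the quotient is spanned by
the tensors $Z_1 \otimes \dots \otimes Z_r$ in which all the sets contain
$*$, and by the tensors
\begin{equation*}
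 Z_1 \otimes \dots \otimes Z_i \otimes z_{i+1} \otimes \dots \otimes z_r,
 \qquad * \in Z_1,\dots,Z_{i-1}, \quad * \notin Z_i .
\end{equation*}
Their products are the basis elements of $L(J_1 \sqcup \dots \sqcup J_r)$,
each obtained once. This proves the claim. Applying it to each block, the
term of $K_L$ where the positions in $E \subseteq [r-1]$ are merged is
$W/\sum_{i \in E} R_i$.

Choose a basis of each $L(J_i)$ containing bases of both $N(J_i)$ and
$M(J_i)$. Each $R_i$ is then spanned by a part of the product basis of $W$,
and $K_L$ splits according to this basis. A basis element $\omega$
contributes one generator for each subset $E$ of
$\{i : \omega \notin R_i\}$. The resulting complex is that of the subsets
of a finite set. It is acyclic unless this set is empty, in which case it
lies in degree $r$.
\end{proof}

\subsection{Stability of the PBW property}

\begin{Theorem}\label{thm:iter}
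If $\Pc$ is Koszul and has the PBW property, then so do $\Pre\,\Pc$ and
$\Post\,\Pc$.
\end{Theorem}
\begin{proof}
Let $\Lambda := \partial(\Pc^!)$. By Theorems~\ref{thm:kho}
and~\ref{thm:koszul}, we have to show that the aritywise tensor product
$L \otimes \Lambda$ is a Koszul twisted algebra.

Since $\Lambda$ is Koszul, the cobar construction of its Koszul dual
coalgebra is a resolution $T(X) \to \Lambda$. Here $T(X)$ is free, $X(J)$
lies in degree $|J|-1$, and the differential increases the number of
factors. Then $L \otimes T(X) \to L \otimes \Lambda$ is a
quasi-isomorphism, and it induces one on bar complexes. Filter
$\B(L \otimes T(X))(J)$ by the number of factors in $X$. The associated
graded complex is
\begin{equation*}
 \bigoplus_{(J_1,\dots,J_r)} K_L(J_1,\dots,J_r) \otimes
 X(J_1) \otimes \dots \otimes X(J_r),
\end{equation*}
where the sum is over the ordered partitions of $J$. By
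Lemma~\ref{lem:cube}, its homology lies in total degree
$r + \sum_i (|J_i|-1) = |J|$.
\end{proof}

\begin{Corollary}
Let $\Pc'$ be obtained from a Koszul operad with the PBW property, for
instance $\As$, $\Com$, or $\Lie$, by any finite sequence of splittings
$\Pre$ and $\Post$. Then $\Pc'$, $\Pre_S\,\Pc'$, and $\Post_S\,\Pc'$ are
Koszul for every $S$.
\end{Corollary}

The Koszulity of $\Pre^k\,\As$ and $\Post^k\,\As$ is known from
\cite{Vat04,Val08}. The Koszul dual of $\Pre^k\,\Lie$ is $\Perm^{\otimes k}$,
so the Hilbert series $a$ of $\Pre^k\,\Lie$ satisfies
$\sum_{n \geq 1} (-1)^{n-1} n^k a^n/n! = t$. The first dimensions are
$1, 4, 39, 616$ for $k = 2$ (L-dendriform algebras) and $1, 8, 165, 5584$
for $k = 3$.

\section{The case of chains}\label{sec:chains}

\subsection{Monomial operads}
The chains $[\gamma]$ are never $2$-degenerate, so the converse parts of
Section~\ref{sec:main} do not apply to them. The next result shows that
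they do behave differently.

\begin{Theorem}\label{thm:monomial}
Let $\Qc$ be a nonsymmetric operad presented by finitely many binary
generators and quadratic monomial relations.
\begin{enumerate}
\item[(i)] The operad $\Di_1\,\Qc$ is Koszul if and only if no nonzero
monomial of $\Qc$ has a vertex incident to three internal edges.
\item[(ii)] For $\gamma \geq 2$, the operad $\Di_\gamma\,\Qc$ is Koszul if
and only if no nonzero monomial of $\Qc$ has three vertices on a path from
the root to a leaf.
\item[(iii)] The operad $\Di_S\,\Qc$ is Koszul for all $S$ if and only if
$\Qc(3) = 0$.
\end{enumerate}
\end{Theorem}
\begin{proof}
For a binary tree $T$, let $K_\gamma(T)$ be the subcomplex of
$\B\Perm_\gamma$ given by $T$ and its contractions. A tree decorated by
monomials of $\Qc$ expands into a monomial of the free operad, and the
differential preserves this monomial. Cut it along the edges that carry a
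relation. The corresponding summand of $\B\,\Di_\gamma\,\Qc$ is the tensor
product of the complexes $K_\gamma(T)$ over the shapes $T$ of the pieces,
and the pieces are nonzero monomials. Thus $\Di_\gamma\,\Qc$ is Koszul if
and only if $K_\gamma(T)$ has homology only in top degree for every shape
$T$ of a nonzero monomial.

In the basis of Lemma~\ref{lem:words}, $K_\gamma(T)$ splits according to
the word obtained by composing all the decorations. Note also that every
subtree of a nonzero monomial is a nonzero monomial.

(i) Take $T = x((yz)(uv))$ and the word $01111$. The summand has dimensions
$8,16,8,1$ in degrees $4,3,2,1$. As $8-16+8-1 < 0$, it has homology below
the top degree. So the condition is necessary.

A shape without such a vertex is either a comb, or two combs $T_1$ and
$T_2$ grafted on a root. Lemma~\ref{lem:cube} settles the first case. In
the second, consider by symmetry the summand where the letter $0$ is in
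$T_1$. Up to a shift by one, it is the tensor product of two complexes: the
summand of $K_1(T_1\,y)$ where $0$ is in $T_1$, and the summand of
$K_1(x\,T_2)$ where $0$ is at $x$. Here $x$ and $y$ are leaves, so
$T_1\,y$ and $x\,T_2$ are combs, and Lemma~\ref{lem:cube} applies again.

(ii) Take $T = x(y(zu))$ and the word $0211$. In each tree, only the vertex
carrying $z$ and $u$ can have several decorations, and it has two unless it
is the root. The dimensions are therefore $2,4,1$ in degrees $3,2,1$. As
$2-4+1 < 0$, the condition is necessary.

The remaining shapes with several vertices are $x(yz)$, up to symmetry, and
$(xy)(zu)$. For $x(yz)$, we need every word to be a composition along this
shape. It is enough to put the least of the letters of $y$ and $z$ on the
internal edge, and to replace one occurrence of this letter at $y$ or $z$
by $0$. For $(xy)(zu)$, assume by symmetry that the letter $0$ is at $x$.
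Contracting the output of the vertex $(xy)$ is then a bijection between the
basis elements where this edge is present and those where it is not. So the
summand is acyclic.

(iii) A nonzero monomial $\mu(*,\nu(y,z))$ or $\mu(\nu(y,z),*)$ is an
indecomposable element of $\partial\Qc(2)$, so $\partial\Qc$ is not Koszul
when $\Qc(3) \ne 0$. When $\Qc(3) = 0$, the complex $\B\partial\Qc(J)$ lies
in degree $|J|$. We conclude by Theorem~\ref{thm:koszul}.
\end{proof}

All these operads $\Qc$ are Koszul, and the three conditions are distinct.
\begin{itemize}
\item With one generator and no relation, (i) fails. This is the phenomenon
found by Vallette~\cite{Val08}.
\item With one generator and the relation $(xy)z = 0$, (i) holds and (ii)
fails. So Koszulity for $\gamma = 1$ does not imply it for $\gamma = 2$.
\item With two generators $\alpha$, $\beta$, and $\alpha \circ_2 \beta$ as
the only nonzero quadratic monomial, (ii) holds and (iii) fails. So
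Koszulity for all chains does not imply the PBW property.
\end{itemize}
Theorem~\ref{thm:iter} does not extend to $\gamma \geq 2$ either. Indeed,
$K_\gamma(x(y(z\,{*})))$ is the summand of
$\B\partial\Dias_\gamma(\{x,y,z\})$ where the inputs are in the planar
order $x,y,z,*$. By the proof of (ii), $\Dendr_\gamma$ does not have the
PBW property.

For operads that are not monomial, we do not know whether the Koszulity of
$\Di_2\,\Qc$ implies that of $\Di_\gamma\,\Qc$ for all $\gamma$.

\subsection{The generalized operadic butterfly}
Let $\Qc^{\times\gamma}$ be the operad with components $\Qc(n)^\gamma$ for
$n \geq 2$ and componentwise composition. When $\Qc$ is binary and
quadratic, its Koszul dual is the free product of $\gamma$ copies of
$\Qc^!$. In~\cite{GirII}, $\DAs_\gamma$ and $\Com_\gamma$ have $\gamma$
unrelated associative (resp.\ commutative and associative) products. Their
Koszul duals are thus $\As_\gamma = \As^{\times\gamma}$ and
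$\Lie_\gamma = \Lie^{\times\gamma}$. The generator $\star_s$ of
$\As_\gamma$ is the sum of the products of the factors
$s,s+1,\dots,\gamma$.

For $\Pc = \Com$, we have $x \succ_s y = y \prec_s x$, and
Proposition~\ref{prop:pres} reduces to
\begin{equation}
 (x \prec_s y) \prec_t z = x \prec_{\min(s,t)} (y \prec_t z + z \prec_s y).
\end{equation}
This is the defining relation of $\Zin_\gamma$, so
$\Zin_\gamma = \Pre_\gamma\,\Com$. By definition,
$\Leib_\gamma = \Zin_\gamma^!$.

\begin{Theorem}\label{thm:butterfly}
For any $\gamma \geq 1$, we have $\Leib_\gamma = \Di_\gamma\,\Lie$, and
there are commutative squares
\begin{equation*}
\begin{tikzcd}
 \DAs_\gamma \arrow[r] \arrow[d] & \Dendr_\gamma \arrow[d] \\
 \Com_\gamma \arrow[r] & \Zin_\gamma
\end{tikzcd}
\qquad\qquad
\begin{tikzcd}
 \As_\gamma & \Dias_\gamma \arrow[l] \\
 \Lie_\gamma \arrow[u] & \Leib_\gamma \arrow[l] \arrow[u]
\end{tikzcd}
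\end{equation*}
exchanged by Koszul duality and extending the arrows of~\cite{GirII}. The
eight operads are Koszul. For $n \geq 2$,
\begin{equation*}
 \dim \Zin_\gamma(n) = \dim \Leib_\gamma(n) = \gamma^{n-1} n!, \qquad
 \dim \Lie_\gamma(n) = \gamma\,(n-1)!,
\end{equation*}
and the Hilbert series $c$ of $\Com_\gamma$ satisfies
$\gamma \log(1+c) - (\gamma-1)c = t$.
\end{Theorem}
\begin{proof}
By Theorem~\ref{thm:koszul}, $\Di_\gamma\,\As$ and $\Di_\gamma\,\Lie$ are
Koszul, with duals $\Dendr_\gamma$ and $\Zin_\gamma$. This identifies
$\Leib_\gamma$. In the bar complex of $\Qc^{\times\gamma}$, the vertices
are colored by $[\gamma]$, and only the edges joining vertices of the same
color can be contracted. This complex is thus a sum of tensor products of
bar complexes of $\Qc$. Hence $\As_\gamma$, $\Lie_\gamma$, and their duals
are Koszul. The dimensions follow from the definitions, from
Theorem~\ref{thm:hilbert}, and from (F3).

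Every element of $[\gamma]$ is idempotent. By~\eqref{eq:comp}, the formula
\begin{equation*}
 (Z,\varphi) \otimes q \mapsto
 \big(\varphi(s,\dots,s)\,q\big)_{s \in [\gamma]}
\end{equation*}
therefore defines a morphism $\Di_\gamma\,\Qc \to \Qc^{\times\gamma}$,
natural in $\Qc$. Applied to $\Lie \to \As$, it gives the square on the
right. The square on the left is its Koszul dual.

By Lemma~\ref{lem:words}, the arrow $\Dias_\gamma \to \As_\gamma$ sends the
words $0s$ and $s0$ to $\star_s$. The horizontal arrows on the left send
the $s$th product to $\prec_s + \succ_s$. The arrow
$\Dendr_\gamma \to \Zin_\gamma$ imposes $x \succ_s y = y \prec_s x$. These
are the four arrows constructed in~\cite{GirII}.
\end{proof}

Finally, let $[x,y]_s$ be the generator of $\Leib_\gamma$ given by the word
$0s$. The Jacobi identity and Lemma~\ref{lem:words} give
\begin{equation}
 [x,[y,z]_t]_s = [[x,y]_s,z]_{\max(s,t)} - [[x,z]_{\max(s,t)},y]_s,
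 \qquad s,t \in [\gamma].
\end{equation}
With their permutations, these are $6\gamma^2$ independent relations in a
space of dimension $12\gamma^2$. Since $\Leib_\gamma$ is quadratic and
$\dim \Leib_\gamma(3) = 6\gamma^2$, they form a presentation of
$\Leib_\gamma$.

\end{document}
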